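# Skew Hadamard difference sets with a nearly optimal number of free signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under an index 2 hypothesis, Feng and Xiang partitioned $\mathbb F_v^*$ into $M=O(\log v)$ pairs of classes such that every choice of one class from each pair gives a skew Hadamard difference set or a Paley type partial difference set. We construct such a partition for every $v=p^n$ with $p$ an odd prime and $n\ge3$ odd, with $M>\frac12\sqrt{v/p}$. We prove that this is optimal up to a factor of 2. We obtain $2^{\Omega(\sqrt{v/p})}$ non-isomorphic designs, whereas Muzychuk's bound is about $2^{v^{1/3}}$ and requires $3\mid n$. We also determine all isomorphisms and automorphisms of the original Feng–Xiang designs.

## 1. Introduction

Let $V$ be an elementary abelian group of order $v=p^n$, with $p$ and $n$ odd. A *Paley set* in $V$ is

- a skew Hadamard difference set, if $v\equiv3\pmod 4$;
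- a $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$ partial difference set $D=-D$ with $0\notin D$, if $v\equiv1\pmod4$.

We write $\operatorname{Dev}(D)$ for the incidence structure on $V$ whose blocks are the translates of $D$.

A *free system of size $M$* is a partition of $V\setminus\{0\}$ into nonempty sets $X_1^+,X_1^-,\dots,X_M^+,X_M^-$ such that all $2^M$ unions $X_1^{\pm}\cup\dots\cup X_M^{\pm}$ are Paley sets.

### Known results

Let $\gamma$ be a primitive element of $\mathbb F_v$, and let $C_i=\gamma^i\langle\gamma^N\rangle$ be the cyclotomic classes of order $N=2M$.

**Free systems.** The main theorem of Feng and Xiang [7, Theorem 3.2] says that the pairs $(C_i,C_{i+M})$ form a free system when $M=p_1^m$, $p_1\equiv7\pmod8$ is prime, and $\operatorname{ord}_N(p)=\phi(N)/2$ divides $n$. These conditions force $M\le 7n/3$.

Chen and Feng [4] weakened the hypothesis to $2\in\langle p\rangle \pmod M$. Then $M$ divides $\gcd(2^n-1,p^n-1)$, which is $v^{o(1)}$ for fixed $p$ by [3]. Further cyclotomic constructions, with restricted choices of classes, appear in [6, 14].

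**The number of examples.** To my knowledge, the best lower bound in the literature is Muzychuk's [15]. For $v=q^3\equiv3\pmod4$ he constructs $4\binom{q}{(q+1)/2}$ skew Hadamard difference sets, giving at least $2^{q+1}/q^4$ non-isomorphic designs.

Product constructions are due to Turyn [17] and Momihara [13]. Turyn's formula has $O(1.62^n)$ terms. Since $1.62<\sqrt3$, varying their signs would fall short of the bounds below even for $p=3$.

**Isomorphisms.** Momihara [12] proved that infinitely many Feng–Xiang sets are inequivalent to the set of squares. Feng and Xiang conjectured a description of the automorphism groups of their designs [7, Remark 3.4].

### New results

For an odd prime power $q$, put $\theta_j=(q^j-1)/(q-1)$.

**Theorem 1.** *Let $q$ be any odd prime power and let $n=2k+1\ge3$.*

*(a) The group $\mathbb F_q^n$ has an explicit free system of size*
$$M(q,n)=\tfrac12(\theta_{k+1}+\theta_k+n).$$

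*(b) If $q=p$ is prime, every free system in $\mathbb F_p^n$ has size at most $\theta_{k+1}$, which is less than $2M(p,n)$.*

*In particular, the largest free system in the elementary abelian group of order $v=p^n$ has size between $\frac12\sqrt{v/p}$ and $\frac p{p-1}\sqrt{v/p}$.*

If we identify $\mathbb F_q^n$ with $\mathbb F_v$, our classes are unions of cyclotomic classes of order $2(v-1)/(q-1)$. Passing to unions is necessary: Proposition 7 shows that, for skew Hadamard difference sets, single cyclotomic classes cannot improve on the Chen–Feng condition.

**Theorem 2.** *Let $q=p$ be an odd prime, $n=2k+1\ge3$ and $v=p^n$. Put*
$$B=\binom p{(p-1)/2},\qquad E=\theta_k+2\sum_{j=0}^{k-1}\theta_j,\qquad c_p=\frac{\log_2B}{p}.$$
*Then $\mathbb F_p^n$ contains at least $2^nB^E$ Paley sets. Their developments fall into at least*
$$\frac{2^nB^E}{v^{\,n\lceil2\log_2v\rceil+2}}\ \ge\ 2^{\,c_p\sqrt{v/p}\,-\,O(\log^3v)}$$
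*isomorphism classes. The implied constant is absolute, $c_p>\frac12$ for all $p$, and $c_p\to1$ as $p\to\infty$.*

For $n=3$ the exponent has the same order as Muzychuk's. For every odd $n\ge5$ it has order at least $v^{2/5}$, and for fixed $p$ it has order $v^{1/2}$.

For example, when $v=11^3$ the Feng–Xiang system has size 7 and ours has size 8. When $v=11^9$ the sizes are 7 and 8789. In that group Muzychuk's family has fewer than $2^{1333}$ members. Ours has $2^9\cdot462^{1756}$ members. An equivalence class has at most $v^{n+1}$ members, so more than $2^{15000}$ of ours are pairwise inequivalent.

A *primitive prime divisor* of $p^n-1$ is a prime $r$ with $\operatorname{ord}_r(p)=n$.

**Theorem 3.** *Let $v=p^n\equiv3\pmod4$ with $n\ge3$.*

*(a) Let $D,D'\subset\mathbb F_v$ be skew Hadamard difference sets. Suppose both are invariant under multiplication by an element $c$ whose order is a primitive prime divisor of $p^n-1$. Then the isomorphisms $\operatorname{Dev}(D)\to\operatorname{Dev}(D')$ are exactly the maps $x\mapsto ax^{p^i}+b$ with $\{ad^{p^i}:d\in D\}=D'$.*

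*(b) Let $N=2p_1^m$ divide $v-1$, where $p_1>3$ is prime and $\operatorname{ord}_N(p)=\phi(N)/2$. For $I\subset\mathbb Z_N$ put $D_I=\bigcup_{i\in I}C_i$. If $D_I$ and $D_J$ are skew Hadamard difference sets, then $\operatorname{Dev}(D_I)\cong\operatorname{Dev}(D_J)$ if and only if $J=p^iI+e$ for some $i,e$. Moreover,*
$$\operatorname{Aut}\operatorname{Dev}(D_I)=\{x\mapsto\gamma^ex^{p^i}+b:\ p^iI+e=I,\ b\in\mathbb F_v\}.$$

Consequently, exactly two of the $2^{p_1^m}$ Feng–Xiang difference sets give the classical Paley design, namely the squares and the nonsquares.

Part (b) proves the conjecture of [7] in corrected form. The original statement allows only $e\equiv0\pmod N$, which is too restrictive. For instance, $I=\{0,1,3,4,5,6,9\}\subset\mathbb Z_{14}$ from [7, Example 3.3] satisfies $11I+4=I$.

The proofs of Theorems 1 and 2 are elementary and self-contained. Theorem 3 uses results that depend on the classification of finite simple groups.

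## 2. A criterion

Let $V=\mathbb F_q^n$, $n=2k+1$ and $v=q^n$. Let $\rho$ be the quadratic character of $\mathbb F_q$, with $\rho(0)=0$, and let $\psi$ be a nontrivial additive character. The Gauss sum $g=\sum_\lambda\rho(\lambda)\psi(\lambda)$ satisfies
$$g^2=\rho(-1)q,\qquad \sum_\lambda\rho(\lambda)\psi(c\lambda)=\rho(c)g .$$
Write $\widehat f(a)=\sum_{x\in V}f(x)\psi(a\cdot x)$.

The *sign function* $f$ of a set $D\subset V\setminus\{0\}$ equals $1$ on $D$, $0$ at the origin, and $-1$ elsewhere. For $a\neq0$ we have $\widehat f(a)=2\widehat{1_D}(a)+1$. The standard character criterion therefore says that $D$ is a Paley set if and only if
$$f(-x)=\rho(-1)f(x),\qquad \widehat f(0)=0,\qquad \widehat f(a)=\pm q^kg\quad(a\ne0).\tag{1}$$

Call a function $f$ *homogeneous* if $f(\lambda x)=\rho(\lambda)f(x)$ for all $\lambda\in\mathbb F_q^*$. Let $P$ consist of one nonzero vector from each one-dimensional subspace of $V$. For homogeneous $f$, summing along these subspaces gives
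$$\widehat f(a)=g\sum_{x\in P}f(x)\rho(a\cdot x).\tag{2}$$

A *basic function* is a function $\rho(\ell(x))1_U(x)$, where $U$ is a subspace of dimension $k+1$ and $\ell$ is a linear form that does not vanish identically on $U$. The next lemma is a form of the divisibility argument of Chen, Xiang and Sehgal [5].

**Lemma 4.** *If an integer linear combination $f$ of basic functions takes only the values $\pm1$ on $V\setminus\{0\}$, then $f$ is the sign function of a Paley set.*

*Proof.* Given a basic function, choose $w\in U$ with $\ell(w)=1$. Its Fourier transform at $a$ is
$$g\,\rho(a\cdot w)\sum_{y\in U\cap\ker\ell}\psi(a\cdot y)\ \in\ \{0,\pm q^kg\}.$$
Hence $\widehat f(a)=m_aq^kg$ with $m_a\in\mathbb Z$.

The function $f$ is homogeneous, so $f(0)=0$ and the first two conditions in (1) hold. For $a\ne0$, the sum in (2) has exactly $q^{n-1}$ nonzero terms, each equal to $\pm1$. The sum is therefore odd, and $m_a\ne0$. Parseval's identity gives $\sum_{a\ne0}m_a^2=v-1$. Thus $m_a=\pm1$ for all $a\ne0$. ∎

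## 3. The construction

The decomposition of $V$ below was suggested by Turyn's product formula [17]. The use of lines over a local ring follows an idea from constructions of partial difference sets of square order; see Leung and Ma [10].

For $1\le r\le n$, write $r=2j+1+e$ with $e\in\{0,1\}$, and put $j(r)=j$. As $r$ runs from 1 to $n$, the number $j(r)$ takes the values
$$0,0,1,1,\dots,k-1,k-1,k.\tag{3}$$
Let $R_r=\mathbb F_q[t]/(t^j)$, which is the one-element ring when $j=0$. Define linear maps $\alpha_r,\beta_r:V\to R_r$ by
$$\alpha_r(x)=\sum_{i=0}^{j-1}x_{e+2i+1}\,t^i,\qquad \beta_r(x)=\sum_{i=0}^{j-1}x_{e+2i+2}\,t^i .$$

For $u\in R_r$, let $U_{r,u}$ be the subspace of $V$ defined by the following conditions:

1. $x_1=0$ if $r$ is even;
2. $\beta_r(x)=u\,\alpha_r(x)$;
3. $x_i=0$ for all $i>r$ with $i\equiv r\pmod2$.

The free coordinates on $U_{r,u}$ are the $j+1$ coordinates $x_{e+1},x_{e+3},\dots,x_r$ and the $k-j$ coordinates $x_{r+1},x_{r+3},\dots$. So $\dim U_{r,u}=k+1$, and
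$$\varphi_{r,u}(x)=\rho(x_r)\,1_{U_{r,u}}(x)$$
is a basic function.

For $x\ne0$, let $r(x)$ be the largest index in the support of $x$ that has the same parity as the smallest index in the support.

**Lemma 5.** *Let $x\ne0$. The set $S_r(x)=\{u\in R_r:\varphi_{r,u}(x)\ne0\}$ is empty if $r\neq r(x)$. It is a coset of an ideal of $R_r$ if $r=r(x)$.*

*Proof.* If $x_r=0$, then $S_r(x)$ is empty and $r\ne r(x)$. So assume $x_r\ne0$.

Condition 2 has a solution $u$ if and only if $\operatorname{ord}_t\beta_r(x)\ge\operatorname{ord}_t\alpha_r(x)$, where $\operatorname{ord}_t0=j$. The coefficients of $\alpha_r(x)$ and $\beta_r(x)$ alternate in the list $x_{e+1},\dots,x_{r-1}$, starting with those of $\alpha_r(x)$. So the inequality holds if and only if the first nonzero entry of $x_{e+1},\dots,x_r$ has index congruent to $r$ modulo 2.

Thus conditions 1 and 2 can be met exactly when the smallest index in the support of $x$ has the parity of $r$. Condition 3 says that $r$ is the largest index of this parity in the support. Hence $S_r(x)\ne\emptyset$ if and only if $r=r(x)$. In that case $S_r(x)$ is the solution set of condition 2, which is a coset of the annihilator of $\alpha_r(x)$. ∎

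Call $s_r:R_r\to\{\pm1\}$ *admissible* if its sum over every coset of every ideal of $R_r$ is $\pm1$.

**Theorem 6.** *If $s_1,\dots,s_n$ are admissible, then*
$$f_s=\sum_{r=1}^n\ \sum_{u\in R_r}s_r(u)\,\varphi_{r,u}$$
*is the sign function of a Paley set in $\mathbb F_q^n$. This construction gives exactly*
$$2^n\binom q{(q-1)/2}^{\theta_k+2(\theta_0+\dots+\theta_{k-1})}$$
*distinct Paley sets.*

*Proof.* Let $x\ne0$ and $r=r(x)$. By Lemma 5 and admissibility,
$$f_s(x)=\rho(x_r)\sum_{u\in S_r(x)}s_r(u)=\pm1 .$$
Lemma 4 now proves the first assertion.

Given $(r,u)$, choose $x\in U_{r,u}$ with $x_r=1$ and $\alpha_r(x)=1$. By Lemma 5, $\varphi_{r,u}$ is the only one of our basic functions that is nonzero at $x$. So the $\varphi_{r,u}$ are linearly independent, and distinct tuples $s$ give distinct sets.

The ideals of $R_r$ are $t^iR_r$ for $0\le i\le j=j(r)$. Under inclusion, their cosets form a complete $q$-ary tree of depth $j$, which has $\theta_j$ internal vertices. An admissible function is the same as a labelling of this tree by $\pm1$ in which each internal label is the sum of the labels of its children. There are two choices at the root. Once an internal vertex is labelled, there are $\binom q{(q-1)/2}$ ways to label its children. So there are $2\binom q{(q-1)/2}^{\theta_j}$ admissible functions on $R_r$. Multiplying over the list (3) gives the count. ∎

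For example, when $n=3$ the formula is
$$f_s(x)=\pm\rho(x_1)1_{x_3=0}\ \pm\ \rho(x_2)1_{x_1=0}\ +\ \rho(x_3)\sum_{u\in\mathbb F_q}s_3(u)1_{x_2=ux_1},$$
where $\sum_us_3(u)=\pm1$.

### Proof of Theorem 1(a)

Represent the elements of $R_r$ by polynomials of degree less than $j(r)$. For $u\ne0$, let $u^*$ be obtained from $u$ by negating its coefficient of highest degree. This is an involution of $R_r\setminus\{0\}$ without fixed points.

Suppose that $s_r:R_r\to\{\pm1\}$ satisfies $s_r(u^*)=-s_r(u)$ for all $u\ne0$. A coset of $t^iR_r$ contains exactly one polynomial $w$ of degree less than $i$, where $\deg0=-\infty$. Its other elements have degree at least $i$, so $*$ pairs them off within the coset. The sum of $s_r$ over the coset is therefore $s_r(w)$. Hence $s_r$ is admissible.

Let $T_1,\dots,T_M$ list the following functions, for all $r$:

- the function $\varphi_{r,0}$;
- one function $\varphi_{r,u}-\varphi_{r,u^*}$ for each pair $\{u,u^*\}\subset R_r\setminus\{0\}$.

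By (3),
$$M=\sum_{r=1}^n\frac{q^{j(r)}+1}2=\frac{\theta_{k+1}+\theta_k+n}{2}.$$

By the preceding observation and Theorem 6, $\sum_i\varepsilon_iT_i$ is the sign function of a Paley set for every $\varepsilon\in\{\pm1\}^M$. Fix $x\ne0$ and average the identity $(\sum_i\varepsilon_iT_i(x))^2=1$ over $\varepsilon$. This gives $\sum_iT_i(x)^2=1$. The $T_i(x)$ are integers, so exactly one of them is nonzero, and it equals $\pm1$.

Thus the sets $X_i^\pm=\{x:T_i(x)=\pm1\}$ partition $V\setminus\{0\}$. Each $T_i$ is nonzero and homogeneous, so $X_i^+$ and $X_i^-$ are nonempty and invariant under the squares of $\mathbb F_q^*$. Finally, $\bigcup_iX_i^{\varepsilon_i}$ has sign function $\sum_i\varepsilon_iT_i$. So these sets form a free system. ∎

## 4. Upper bounds for free systems

Consider any free system, and put $T_i=1_{X_i^+}-1_{X_i^-}$. Then $T_i=(f-f')/2$, where $f,f'$ are the sign functions of two choices that differ only at $i$. By (1),
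$$\widehat{T_i}(a)\in\{0,\pm q^kg\}\qquad\text{for all }a.\tag{4}$$

### Proof of Theorem 1(b)

Let $q=p$, and let $f$ be the sign function of any Paley set. For $\lambda\in\mathbb F_p^*$, the automorphism $\zeta_p\mapsto\zeta_p^\lambda$ of $\mathbb Q(\zeta_p)$ sends $\widehat f(a)$ to $\widehat f(\lambda a)$ and $g$ to $\rho(\lambda)g$. So (1) gives $\widehat f(\lambda a)=\rho(\lambda)\widehat f(a)$. By Fourier inversion, $f$ is homogeneous. Hence every $T_i$ is homogeneous.

Since $T_i\ne0$, equations (2) and (4) give an $a$ with
$$\sum_{x\in P}T_i(x)\rho(a\cdot x)=\pm p^k .$$
So the support of $T_i$ contains at least $p^k$ elements of $P$. The supports are disjoint, and therefore
$$Mp^k\le|P|=p^k\theta_{k+1}+\theta_k.$$
Since $\theta_k<p^k$, we obtain $M\le\theta_{k+1}$.

The last sentence of Theorem 1 follows from $p^k=\sqrt{v/p}$ and $p^k<\theta_{k+1}<p^{k+1}/(p-1)$. ∎

### Single cyclotomic classes

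For comparison, we record a short consequence of Aoki's work on pure Gauss sums. Closely related characterizations are in [14].

A Gauss sum over $\mathbb F_v$ is *pure* if it equals $\sqrt v$ times a root of unity. Aoki's criterion ([1]; see [14, §2.2]) gives the following. Suppose that a Gauss sum of order $N$ in characteristic $p$ is pure. Let $\chi$ be an odd primitive Dirichlet character with $\chi(p)=1$ whose conductor divides $N$. Then $\chi(\ell)=1$ for some prime $\ell\mid N$ that does not divide the conductor. By the Davenport–Hasse theorem, purity does not depend on the extension field used.

**Proposition 7.** *Let $v=p^n\equiv3\pmod4$. If the pairs $(C_i,C_{i+M})$ of cyclotomic classes of order $2M$ form a free system, then $2\in\langle p\rangle\pmod M$.*

*Proof.* The number $M$ is odd, and we may assume $M>1$. Put $T=1_{C_0}-1_{C_M}$, and take Fourier transforms using the trace form of $\mathbb F_v$. By (4), $|\widehat T|^2$ takes only the values $0$ and $v$. It is constant on each set $C_i\cup C_{i+M}$ and vanishes at $0$. By Parseval's identity, it is nonzero on exactly one of these sets.

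Let $\eta$ be a multiplicative character of order $2d$, where $d\mid M$. Its Gauss sum equals $\sum_{i=0}^{M-1}\eta(\gamma^i)\widehat T(\gamma^i)$. This sum has a single nonzero term, so it is pure.

Now let $\chi$ be an odd character modulo $M$ with $\chi(p)=1$, and let $d$ be its conductor. Aoki's criterion with $N=2d$ gives $\chi(2)=1$. Since $p$ has odd order modulo $M$, we have $-1\notin\langle p\rangle$. So these odd characters generate the group of all characters trivial on $\langle p\rangle$. Hence $2\in\langle p\rangle$. ∎

## 5. Proof of Theorem 2

Theorem 6 provides $2^nB^E$ Paley sets. Put $b=\lceil2\log_2v\rceil$. We show that at most $v^{nb+2}$ Paley sets have development isomorphic to a given $\mathcal D=\operatorname{Dev}(D_0)$.

We first bound $|\operatorname{Aut}\mathcal D|$ by Babai's method of distinguishing sets [2]. Each point lies in $(v-1)/2$ of the $v$ blocks, and two distinct points lie in at most $(v-1)/4$ common blocks. So at least $(v-1)/2$ blocks contain exactly one of two given points.

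Choose $b$ blocks independently and uniformly at random. Since $v\ge27$, we have $b\le v/2$. The expected number of pairs of points separated by none of the chosen blocks is at most
$$\binom v2\Big(\frac{v+1}{2v}\Big)^b<\frac12\,e^{b/v}<1 .$$
Hence some $b$ blocks separate all pairs of points. An automorphism is determined by the images of these blocks, so $|\operatorname{Aut}\mathcal D|\le v^b$.

Let $\tau_1,\dots,\tau_n$ be the translations by the standard basis vectors of $\mathbb F_p^n$. Given an isomorphism $\pi:\operatorname{Dev}(D)\to\mathcal D$, record the $n$ automorphisms $\pi\tau_i\pi^{-1}$ of $\mathcal D$, the point $\pi(0)$, and the block $\pi(D)$. The automorphisms and the point determine $\pi$, and the block then determines $D$. There are at most $v^{nb+2}$ possible records, which proves the claim.

Finally, $E\ge p^{k-1}$, so $B^E\ge2^{c_pp^k}$. Also $(nb+2)\log_2v=O(\log^3v)$. The inequality $B>2^{p/2}$ holds for $p=3$. It persists because the binomial coefficient more than doubles when $p$ increases by 2. The bounds $2^p/(p+1)\le B\le2^p$ give $c_p\to1$. ∎

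## 6. Proof of Theorem 3

We use the Feit–Thompson theorem and the following published results.

- **Li** [11, Theorem 1.1]. A finite primitive permutation group with an abelian regular subgroup satisfies one of the following: it has an elementary abelian regular normal subgroup; it is 2-transitive; or it lies in $S_h\wr S_l$ in product action on $h^l$ points, with $l\ge2$.
- **Kantor** [9]. A nontrivial 2-transitive symmetric design with block size less than $v/2$ is a projective space, or has $v=11$, $v=176$, or $v$ a power of 4.
- **Fong–Swan** [16, Theorem 38]. Every irreducible Brauer character of a finite solvable group is the restriction of an ordinary character.
- **Itô** [8, Theorem 14.6]. Let $r$ be prime. If a finite solvable group has a faithful complex character of degree less than $r-1$, then its Sylow $r$-subgroup is normal.

### Part (a)

Let $r$ be the order of $c$, and identify $c$ with multiplication by $c$. Since $\mathbb F_p[c]=\mathbb F_v$, the element $c$ acts irreducibly on the $\mathbb F_p$-space $V=\mathbb F_v$. Also $r\equiv1\pmod n$ with $r$ and $n$ odd, so $r\ge2n+1$.

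Let $G=\operatorname{Aut}\operatorname{Dev}(D)$, and let $A\le G$ be the group of translations. The group $G$ is primitive because its subgroup $A\langle c\rangle$ is.

**Step 1: $A$ is the unique elementary abelian regular normal subgroup of $G$.**

Suppose $G$ is 2-transitive. By Kantor's theorem the design is a projective space. Its block size is $(v-1)/2$, so the space is over $\mathbb F_2$ and $v+1$ is a power of 2. But $v+1$ has the odd divisor $(p^n+1)/(p+1)>1$, a contradiction.

Suppose $G\le S_h\wr S_l$ with $l\ge2$. Then $h=p^{n/l}$. Since $l\le n<r$, the element $c$ lies in the base group $S_h^l$. It has exactly one fixed point, so each of its components has exactly one fixed point. Hence $p^{n/l}\equiv1\pmod r$, contradicting $\operatorname{ord}_r(p)=n$.

By Li's theorem, $G$ therefore has an elementary abelian regular normal subgroup. Let $W$ be any such subgroup. It is normal in the $p$-group $WA$, so it contains a nonidentity central element of $WA$. A regular abelian permutation group is its own centralizer, so this element lies in $A$. Thus $W\cap A$ is nontrivial and invariant under $c$. Irreducibility gives $W=A$.

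**Step 2: every isomorphism has the form $x\mapsto Lx+b$, where $L\in GL_n(p)$ and $L(D)=D'$.**

Step 1 applies to both designs. So an isomorphism between them normalizes $A$, and hence has the form $x\mapsto Lx+b$. Then $L(D)=D'+w$ for some $w$.

The sum of the elements of $D$ is fixed by $c$, so it is zero. The same holds for $D'$. Summing over $L(D)=D'+w$ gives $\frac{v-1}2w=0$, and so $w=0$.

**Step 3: $\langle c\rangle$ is the only subgroup of order $r$ in $H=\{L\in GL_n(p):L(D)=D\}$.**

An involution in $H$ would send some $x\ne0$ to $-x$. This is impossible because $D$ contains exactly one of $\pm x$. So $H$ has odd order and is solvable.

By the Fong–Swan theorem, the Brauer character of $V$ is the restriction of an ordinary character $\chi$ of degree $n$. A $p$-regular element of $\ker\chi$ has Brauer character value $n$, so it is the identity. Thus $\ker\chi$ is a normal $p$-subgroup of $H$. It acts trivially on the irreducible module $V$, so $\chi$ is faithful.

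Since $n<r-1$, Itô's theorem shows that $H$ has a normal Sylow $r$-subgroup $Q$. The irreducible constituents of $\chi|_Q$ have degree less than $r$, so they are linear and $Q$ is abelian. Hence $Q$ centralizes $c$. The centralizer of $c$ in $GL_n(p)$ is the cyclic group $\mathbb F_v^*$. So $Q$ is cyclic, which proves Step 3.

Now let $L$ be as in Step 2. It conjugates the stabilizer of $D$ onto that of $D'$. By Step 3 it normalizes $\langle c\rangle$, and hence it normalizes the field $\mathbb F_p[c]=\mathbb F_v$. Therefore $Lx=ax^{p^i}$ for some $a\neq0$ and some $i$. Conversely, every map listed in (a) is clearly an isomorphism. ∎

### Part (b)

The map $x\mapsto\gamma^ex^{p^i}$ sends $D_I$ to $D_{p^iI+e}$. By part (a), it suffices to show that $|C_0|=(v-1)/N$ is divisible by a primitive prime divisor of $p^n-1$.

Primitive prime divisors exist by Zsigmondy's theorem, and they are odd. We are therefore done unless $p_1$ is one of them. The group $\langle p\rangle$ is the group of squares modulo $p_1^m$, so $\operatorname{ord}_{p_1}(p)=(p_1-1)/2$. In the remaining case we thus have $p_1=2n+1$, and then $m=1$ because $\phi(N)/2$ divides $n$.

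Let $\Phi^*$ be the largest divisor of $p^n-1$ composed of primitive prime divisors. It is enough to prove that $\Phi^*>2n+1$. It is classical that, for $n\ge3$, the quotient $\Phi_n(p)/\Phi^*$ is 1 or a prime divisor of $n$, where $\Phi_n$ is the cyclotomic polynomial. Moreover,
$$\Phi_n(p)=p^{\phi(n)}\prod_{d\mid n}(1-p^{-d})^{\mu(n/d)}\ \ge\ p^{\phi(n)}\prod_{d\ge1}(1-3^{-d})\ >\ \tfrac12\,p^{\phi(n)} .$$
So the inequality $p^{\phi(n)}\ge2n(2n+1)$ suffices. We go through the odd values of $n\ge3$.

- If $\phi(n)\ge10$, use $n\le\phi(n)^2$ and the inequality $3^x\ge2x^2(2x^2+1)$ for $x\ge10$.
- If $n\in\{7,9,15\}$, the inequality already holds for $p=3$.
- If $n\in\{3,5\}$, it holds for $p\ge7$. The case $(p,n)=(3,3)$ does not occur, since 3 is a primitive root modulo 7. For $(p,n)=(3,5)$ we have $\Phi^*=121>11$ directly.

This completes the proof. ∎
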